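\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Mw}{M_{0,w}^{\mathrm{trop}}}
\newcommand{\Mn}{M_{0,n}^{\mathrm{trop}}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\TLM}{TLM}

\title[$\psi$-classes on tropical Hassett spaces]{A short proof of the Hahn--Li formula for $\psi$-classes on tropical Hassett spaces}
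\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Hahn and Li for products of tropical $\psi$-classes on heavy/light Hassett spaces, in every codimension. Each $\psi$-class is the divisor of a distance function on trees, and multiplying by it amounts to splitting one vertex. The local multiplicities obey the same splitting rule, by Hurwitz's binomial identity. Their nonnegativity and the theorem of Kerber--Markwig follow as consequences.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper gives a new proof of the theorem of Hahn and Li \cite{HL} that computes all products of $\psi$-classes on the tropical heavy/light Hassett spaces of genus $0$.

Hassett \cite{Has03} attached to a weight vector $w$ a compactification $\overline{\mathcal M}_{0,w}$ of $\mathcal M_{0,n}$, in which marked points of total weight at most $1$ may collide. Its tropical counterpart $\Mw$ is a space of marked metric trees. Throughout, we fix
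\[
w=(1^{(n-m)},\ep^{(m)}),\qquad n\ge4,\quad n-m\ge2,\quad 0<\ep<1/m .
\]
Marks of weight $1$ are \emph{heavy} and the others are \emph{light}. The case $m=0$ is allowed and gives $\Mn$.

\subsection{Context}
Tropical $\psi$-classes on $\Mn$ were defined by Mikhalkin \cite{Mik07}. Kerber and Markwig \cite{KM09} computed their products in the intersection theory of Allermann and Rau \cite{AR10}. Katz \cite{Kat12} explained through toric geometry why the top-degree products agree with the algebraic ones, and Rau \cite{Rau16} developed tropical boundary divisors and topological recursion. Cavalieri, Hampe, Markwig and Ranganathan \cite{CHMR16} showed that $\Mw$ is a balanced fan for heavy/light weights, and Hahn and Li then extended the Kerber--Markwig theorem to these fans.

On the algebraic side, Alexeev and Guy \cite{AG08} wrote the $\psi$-integrals on Hassett spaces as alternating sums over set partitions. Blankers, Gillespie and Levinson \cite{BGL25} gave a combinatorial interpretation of such sums for multicoloured spaces, using sign-reversing involutions. Yang \cite{Yan26} obtained deletion--contraction and string equations for graphically stable spaces. We borrow the language of colours from \cite{BGL25}, but use none of these algebraic results.

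\subsection{Main results}
Fix exponents $k=(k_1,\dots,k_n)\in\Z_{\ge0}^n$ and write $|k|=\sum k_i$. For a set $S$ of marks, let $\calP(S)$ be the set of partitions of $S$ whose blocks all have weight at most $1$. For a block $B$, put
\begin{equation}\label{eq:K}
K(B)=1-|B|+\sum_{i\in B}k_i .
\end{equation}
Let $v$ be a vertex of a marked tree, with $\val(v)$ edges and with set of marks $M(v)$. Its \emph{tropical local multiplicity} is
\[
\TLM(v)=\sum_{P\in\calP(M(v))}(-1)^{|M(v)|-|P|}\binom{\sum_{B\in P}K(B)}{(K(B))_{B\in P}},
\]
where a multinomial coefficient with a negative lower entry is $0$. The classes $\psi_{i,w}$ are recalled in Definition~\ref{def:psi}.

\begin{thm}[{\cite[Theorem 1.1]{HL}}]\label{thm:main}
The product $\prod_i\psi_{i,w}^{k_i}$ is a weighted subfan of $\Mw$ of codimension $|k|$. Let $\sigma$ be a cone of $\Mw$ of that codimension.
\begin{enumerate}
\item[(i)] The weight of $\sigma$ is zero unless every vertex $v$ of its tree satisfies
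\begin{equation}\label{eq:valence}
\val(v)+|M(v)|=3+\sum_{i\in M(v)}k_i .
\end{equation}
\item[(ii)] If every vertex satisfies \eqref{eq:valence}, the weight of $\sigma$ is $\prod_v\TLM(v)$, and each factor is nonnegative.
\end{enumerate}
\end{thm}

Two special cases are immediate. For $m=0$, only the partition into singletons occurs.

\begin{corollary}[{\cite[Theorem 4.1]{KM09}}]
On $\Mn$, a cone satisfying \eqref{eq:valence} at every vertex has weight $\prod_v\big(\sum_{i\in M(v)}k_i\big)!\big/\prod_i k_i!$ in $\prod_i\psi_i^{k_i}$.
\end{corollary}

For $|k|=n-3$, only the one-vertex tree occurs, and we obtain the number found algebraically in \cite[Theorem 7.9]{AG08}.

\begin{corollary}[{\cite[Corollary 1.3]{HL}}]
If $|k|=n-3$, then $\prod_i\psi_{i,w}^{k_i}$ is the origin with weight
\[
\sum_{P\in\calP([n])}(-1)^{n-|P|}\binom{|P|-3}{(K(B))_{B\in P}} .
\]
\end{corollary}

The proof of Theorem~\ref{thm:main} starts from the following description of the $\psi$-classes.

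\begin{thm}\label{thm:distance}
Let $N,a,b$ be distinct marks, at most one of which is light. Then $\psi_{N,w}$ is the divisor of the function $g_N^{ab}$ on $\Mw$ that measures the distance from $N$ to the path joining $a$ and $b$.
\end{thm}

Changing $a$ and $b$ changes $g_N^{ab}$ by a linear function. We may therefore choose them separately for each cone, so that the function vanishes on that cone. Multiplication by $\psi_{N,w}$ then becomes a sum over the ways of splitting the vertex that carries $N$ (Proposition~\ref{prop:rule}). The local multiplicities satisfy the same rule (Proposition~\ref{prop:identity}), and the theorem follows by induction on $|k|$.

\begin{remark}
The proof in \cite{HL} first determines the cones of $\psi_{N,w}$ by a case analysis. It then constructs a defining function from positive representations of vectors, as in \cite{KM09}. With that function, each new weight is a minimum over pairs of marks. Locating the minimum takes two inequalities between alternating sums \cite[Appendix A]{HL}, and evaluating it takes a count of edge distributions and an identity from \cite{KM09}. In our proof no minimum arises, and the description of $\psi_{N,w}$ and the nonnegativity are consequences of the splitting rules. The only results we quote are the construction of the fan (Theorem~\ref{thm:fan}) and the formal properties of divisors listed in Section~\ref{subsec:divisors}.
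\end{remark}

\begin{remark}
Several ingredients have earlier sources. For $m=0$, Theorem~\ref{thm:distance} is the tropical form of the boundary expression for $\psi_N$ behind Witten's topological recursion \cite{Wit91}; see \cite[Section 2]{Rau16}. The induction on $|k|$ and the sum over splittings come from \cite{KM09} and are also used in \cite{HL}. Equation (3) of \cite{KM09} is a coefficientwise form of Hurwitz's identity \cite{Hur02}. The cancellation that ends the proof of Proposition~\ref{prop:identity} is an instance of the string equation. Our contribution is to use the weighted distance functions cone by cone, and to prove the weighted splitting identity directly.
\end{remark}

\subsection{Future directions}
Hahn and Li ask for an extension to Fry's moduli spaces attached to complete multipartite graphs \cite{Fry19}. These correspond to having several colours of light marks. We prove Proposition~\ref{prop:identity} for arbitrary colourings, so the combinatorial half of such an extension is in place. We do not develop the geometric half here.

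\section{Moduli spaces of weighted tropical curves}

We recall the fan $\Mw$ in Section~\ref{subsec:trees} and the intersection product in Section~\ref{subsec:divisors}.

\subsection{Stable trees and their moduli}\label{subsec:trees}
A \emph{marked tree} is a finite tree with each mark $i\in[n]$ placed at some vertex. The set $F(v)$ of \emph{flags} at a vertex $v$ consists of the marks and the edges at $v$. The tree is \emph{$w$-stable} if $\val(v)+\sum_{i\in M(v)}w_i>2$ for all $v$.

Give all light marks one common colour, and give each heavy mark and each edge a colour of its own. The light marks weigh less than $1$ in total, so:
\begin{itemize}
\item a nonempty set of marks has weight at most $1$ exactly when it is monochromatic;
\item a tree is $w$-stable exactly when every $F(v)$ has at least three colours.
\end{itemize}

Each edge determines a \emph{split} $I\,|\,I^c$ of $[n]$. Call a split \emph{stable} if neither side is monochromatic. A tree with at least three flags at each vertex is $w$-stable exactly when all its splits are stable. Indeed, a monochromatic side of an edge contains a leaf of the tree whose flags have only two colours. Conversely, a vertex with fewer than three colours has at most one flag that is not a light mark. Since there are two heavy marks, it has such a flag and that flag is an edge, whose split is unstable. In particular, \emph{every edge of a $w$-stable tree has a heavy mark on each side}.

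Let $E$ be the set of pairs of marks of different colours, and put
\[
\phi_w\colon\R^n\to\R^E,\quad t\mapsto(t_i+t_j)_{\{i,j\}\in E},\qquad \R_w=\R^E/\operatorname{Im}\phi_w .
\]
For $I\subset[n]$, let $r_I=r_{I^c}\in\R_w$ be the class of the vector with entry $1$ at the pairs separated by $I$ and $0$ elsewhere. These classes generate the lattice of $\R_w$. If $I$ is monochromatic, the vector is the image under $\phi_w$ of the indicator vector of $I$, so $r_I=0$.

The space $\Mw$ parametrises $w$-stable trees with edge lengths. Write $d_{ij}$ for the distance between the vertices carrying $i$ and $j$.

\begin{thm}[{\cite[Theorems I and II, Section 2]{CHMR16}}]\label{thm:fan}
The distances $(d_{ij})_{\{i,j\}\in E}$ embed $\Mw$ in $\R_w$ as a unimodular fan of pure dimension $n-3$, balanced with all weights $1$. Its cones correspond to the $w$-stable trees. The primitive generators of a cone are the $r_I$ given by the splits of its tree.
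\end{thm}

Forgetting the coordinates outside $E$ gives a morphism $\pr\colon\Mn\to\Mw$. It sends $r_I$ to $r_I$ if the split is stable and to $0$ otherwise, so it maps cones onto cones. A maximal cone with a $w$-stable tree maps isomorphically, together with its lattice, to the cone of the same tree. Every other maximal cone loses dimension. Hence
\begin{equation}\label{eq:push}
\pr_*\Mn=\Mw .
\end{equation}

\subsection{Divisors and their products}\label{subsec:divisors}
By a \emph{$d$-cycle} $Z$ we mean a balanced weighting $\omega$ of the $d$-dimensional cones of $\Mw$, with zero weights allowed. Let $\varphi$ be a function that is linear, with rational slopes, on each cone. The cycle $\varphi\cdot Z$ gives a $(d-1)$-dimensional cone $\tau$ the weight
\begin{equation}\label{eq:div}
\sum_{\sigma}\omega(\sigma)\,\varphi(r_{\sigma/\tau})-\varphi_\tau\Big(\sum_{\sigma}\omega(\sigma)\,r_{\sigma/\tau}\Big).
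\end{equation}
Here $\sigma$ runs over the $d$-dimensional cones containing $\tau$, the vector $r_{\sigma/\tau}$ is the generator of $\sigma$ outside $\tau$, and $\varphi_\tau$ is the linear extension of $\varphi|_\tau$ to the span of $\tau$. We write $\divi\varphi=\varphi\cdot\Mw$.

We use three properties from \cite[3.6, 3.7 and 4.8]{AR10}.
\begin{itemize}
\item The cycle $\varphi\cdot Z$ is linear in $\varphi$, and it is zero if $\varphi$ is globally linear.
\item Products commute: $\varphi\cdot(\varphi'\cdot Z)=\varphi'\cdot(\varphi\cdot Z)$.
\item The projection formula $\pr_*(\pr^*\varphi\cdot Z)=\varphi\cdot\pr_*Z$ holds for cycles $Z$ on $\Mn$.
\end{itemize}
The product of the divisors $\divi\varphi_1,\dots,\divi\varphi_l$ is $\varphi_1\cdots\varphi_l\cdot\Mw$. By commutativity, any factor can be applied first, so the product depends only on the divisors. In particular, we may compute the products of \cite{HL} with any functions whose divisors are the $\psi_{i,w}$.

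\section{$\psi$-classes on $\Mw$}

We recall the weighted $\psi$-classes, compute the product of a distance function with an arbitrary cycle, and deduce Theorem~\ref{thm:distance}.

\subsection{$\psi$-classes as pushforwards}
On $\Mn$, the class $\psi_N$ has weight $1$ on each cone of codimension one in which the vertex carrying $N$ has four flags, and weight $0$ on the others. For $2\le|S|\le n-2$, let $\varphi_S$ be the function on $\Mn$ that is linear on cones, equals $1$ at $r_S$, and vanishes on all other rays. Put $D_S=\divi\varphi_S$.

\begin{definition}[{\cite[Definition 3.2]{HL}}]\label{def:psi}
The \emph{weighted tropical $\psi$-class} of the mark $N$ is
\[
\psi_{N,w}=\pr_*\Big(\psi_N-\sum_S D_S\Big),
\]
where $S$ runs over the monochromatic sets of marks with $N\in S$ and $|S|\ge2$.
\end{definition}

\subsection{Distance functions and the splitting rule}
Let $N,a,b$ be marks of three different colours; equivalently, they are distinct and at most one is light. The distance from $N$ to the path joining $a$ and $b$ is
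\[
g_N^{ab}=\tfrac12\,(d_{Na}+d_{Nb}-d_{ab}).
\]
It is the total length of the edges that separate $N$ from both $a$ and $b$. So it is linear on each cone, and for a stable split with $N\in I$,
\begin{equation}\label{eq:g}
g_N^{ab}(r_I)=\begin{cases}1&\text{if }a,b\notin I,\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{lem:choice}
For every cycle $Z$, the cycle $g_N^{ab}\cdot Z$ is independent of $a$ and $b$.
\end{lemma}

\begin{proof}
The linear form $\frac12(y_{Na}+y_{Nb}-y_{ab})$ on $\R^E$ takes the value $t_N$ at $\phi_w(t)$, whatever $a$ and $b$ are. The difference of two such forms therefore descends to $\R_w$. Thus $g_N^{ab}-g_N^{a'b'}$ is globally linear.
\end{proof}

We write $g_N\cdot Z$ for this cycle.

\begin{definition}
Let $F$ be a finite coloured set, and let $N,a,b\in F$ have three different colours. A \emph{splitting} of $F$ for $(N;a,b)$ is a decomposition $F=A\sqcup C$ such that $N\in A$, $a,b\in C$, and $A$ is not monochromatic. We write $A^\bullet$ for $A$ together with one new element of a new colour, and likewise $C^\bullet$.
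\end{definition}

Both $A^\bullet$ and $C^\bullet$ have at least three colours. Suppose that $F=F(v)$ for a vertex $v$ in the tree of a cone $\tau$. Replacing $v$ by two adjacent vertices with flags $A^\bullet$ and $C^\bullet$ then gives a $w$-stable tree. We denote its cone by $\tau_{A|C}$.

\begin{proposition}\label{prop:rule}
Let $Z$ be a $d$-cycle with weights $\omega$, let $\tau$ be a cone of dimension $d-1$, and let $v$ be the vertex of its tree that carries $N$. Choose flags $a,b\in F(v)$ such that $N,a,b$ have three different colours. Then the weight of $\tau$ in $g_N\cdot Z$ is
\[
\sum_{A|C}\omega(\tau_{A|C}),
\]
summed over the splittings of $F(v)$ for $(N;a,b)$.
\end{proposition}

\begin{proof}
Such flags exist because the tree is $w$-stable. If $a$ is a mark, put $a'=a$. If $a$ is an edge, let $a'$ be a heavy mark beyond it. Define $b'$ in the same way. The marks $N,a',b'$ are distinct and at most one is light, so by Lemma~\ref{lem:choice} we may use $g=g_N^{a'b'}$. The path from $a'$ to $b'$ passes through $v$. Hence $g$ vanishes on $\tau$, and the second term of \eqref{eq:div} is zero.

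A cone $\sigma$ in the first term arises by inserting one edge into the tree of $\tau$. By \eqref{eq:g}, it contributes $\omega(\sigma)$ if the new edge separates $N$ from both $a'$ and $b'$, and $0$ otherwise. An edge inserted at a vertex other than $v$ leaves $N$ on the path, so it contributes $0$. An edge inserted at $v$ divides $F(v)$ into a part $A$ containing $N$ and a part $C$. It separates $N$ from both $a'$ and $b'$ exactly when $a,b\in C$. In that case the new tree is $w$-stable exactly when $A$ is not monochromatic.
\end{proof}

\subsection{$\psi$-classes as divisors of distance functions}

\begin{proof}[Proof of Theorem~\ref{thm:distance}]
Put $g=g_N^{ab}$, and let $\tilde g$ be the same distance function on $\Mn$. Apply Proposition~\ref{prop:rule} with $m=0$ and $Z=\Mn$. In a cone of codimension one, the vertex carrying $N$ has no splitting if it has three flags, and exactly one if it has four. Hence $\divi\tilde g=\psi_N$.

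With $S$ as in Definition~\ref{def:psi}, we claim that
\[
\pr^*g=\tilde g-\sum_S\varphi_S .
\]
Both sides are linear on cones, so it suffices to compare them on each ray $r_I$, where we take $N\in I$. If the split is stable, both sides are given by \eqref{eq:g}. Otherwise the left side is $0$, and there are two possibilities. If $I$ is monochromatic, then $a,b\notin I$ and the right side is $1-1=0$. If $I^c$ is monochromatic, then $I$ contains $a$ or $b$, and every term on the right is $0$. This proves the claim.

The projection formula and \eqref{eq:push} now give
\[
\psi_{N,w}=\pr_*(\pr^*g\cdot\Mn)=g\cdot\Mw. \qedhere
\]
\end{proof}

\begin{example}
By Proposition~\ref{prop:rule}, a cone of codimension one has weight $1$ in $\psi_{N,w}$ if the vertex carrying $N$ has four flags and no other flag there has the colour of $N$. It has weight $0$ otherwise; compare \cite[Theorem 1.5]{HL}.

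For $w=(1^{(3)},\ep^{(2)})$, the class $\psi_{5,w}$ thus consists of the rays $r_{14},r_{24},r_{34}$. The splittings of $[5]$ for $(4;1,2)$ are $34\,|\,125$ and $345\,|\,12$. Only the first is a ray of $\psi_{5,w}$, so $\psi_{4,w}\psi_{5,w}$ has degree $1$. Theorem~\ref{thm:main} gives $\binom{2}{1,1}-\binom11=1$.
\end{example}

\section{Local multiplicities and products of $\psi$-classes}

We first write the local multiplicities as coefficients of polynomials. Let $F$ be a finite coloured set with an exponent $k_i\ge0$ for each $i\in F$. Edges, and the new elements of $A^\bullet$ and $C^\bullet$, always have exponent $0$. Let $\calP(F)$ be the set of partitions of $F$ into monochromatic blocks, and define $K(B)$ by \eqref{eq:K}.

For $P\in\calP(F)$, take a variable $x_B$ for each block and put $s_P=\sum_{B\in P}x_B$. For a polynomial $f$ in these variables, let
\[
\langle f\rangle_P=(-1)^{|F|-|P|}\cdot\Big(\text{coefficient of }\prod_{B\in P}x_B^{K(B)}\text{ in }f\Big).
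\]
This is $0$ if some $K(B)$ is negative. The monomial has degree
\begin{equation}\label{eq:degree}
\sum_{B\in P}K(B)=|P|-|F|+\sum_{i\in F}k_i .
\end{equation}

\begin{definition}
If $F$ has at least three colours, so that always $|P|\ge3$, put
\[
T_k(F)=\sum_{P\in\calP(F)}\big\langle s_P^{|P|-3}\big\rangle_P .
\]
\end{definition}

By \eqref{eq:degree}, $T_k(F)=0$ unless $|F|=3+\sum_{i\in F}k_i$. An element of exponent $0$ that is alone in its colour always forms a singleton block with $K=0$, so its variable can be set to zero. Applying this to the edges at a vertex $v$, and using the multinomial theorem, we get
\begin{equation}\label{eq:TLM}
T_k(F(v))=\begin{cases}\TLM(v)&\text{if $v$ satisfies \eqref{eq:valence},}\\0&\text{otherwise.}\end{cases}
\end{equation}
Applying it to the new element of $A^\bullet$, for $A$ not monochromatic, we get
\begin{equation}\label{eq:bullet}
T_k(A^\bullet)=\sum_{Q\in\calP(A)}\big\langle s_Q^{|Q|-2}\big\rangle_Q .
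\end{equation}

\begin{proposition}\label{prop:identity}
Let $N,a,b\in F$ have three different colours, and suppose $k_N\ge1$. Let $k'$ be obtained from $k$ by lowering $k_N$ by one. Then
\[
T_k(F)=\sum_{A|C}T_{k'}(A^\bullet)\,T_{k'}(C^\bullet),
\]
summed over the splittings of $F$ for $(N;a,b)$.
\end{proposition}

\begin{proof}
All brackets below are taken with the exponents $k$. Write $x_*$ for the variable of the block containing $N$. For a partition $Q$ of a set containing $N$, put $h_Q=x_*s_Q^{|Q|-2}$. This is a homogeneous polynomial of degree $|Q|-1$, equal to $1$ when $|Q|=1$.

In any $P\in\calP(F)$, the elements $N,a,b$ lie in three different blocks. Hurwitz's identity (Lemma~\ref{lem:hurwitz}) gives
\[
s_P^{|P|-3}=\sum_{P=Q\sqcup R}h_Q\,s_R^{|R|-2},
\]
where $Q$ contains the block of $N$, and $R$ contains the blocks of $a$ and $b$. The bracket of each term factors as $\langle h_Q\rangle_Q\,\langle s_R^{|R|-2}\rangle_R$. Sum over $P$ and group the terms by the sets $A$ and $C$ that $Q$ and $R$ partition. By \eqref{eq:bullet}, and since $k=k'$ on $C$,
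\[
T_k(F)=\sum_{\substack{F=A\sqcup C\\ N\in A,\ a,b\in C}}U(A)\,T_{k'}(C^\bullet),
\qquad\text{where}\quad U(A)=\sum_{Q\in\calP(A)}\langle h_Q\rangle_Q .
\]

Suppose $A$ is not monochromatic. Then every $Q$ has at least two blocks, so $s_Q^{|Q|-2}$ is a polynomial. Removing the factor $x_*$ from $h_Q$ lowers the required exponent of $x_*$ by one, which is the effect of passing from $k$ to $k'$. Thus $U(A)=T_{k'}(A^\bullet)$ by \eqref{eq:bullet}.

It remains to show that $U(A)=0$ when $A$ is monochromatic. By \eqref{eq:degree}, we may assume $\sum_{i\in A}k_i=|A|-1$. Then some $j\in A$ has $k_j=0$, and $j\ne N$. Every partition of $A$ arises from a unique partition $Q$ of $A\smallsetminus\{j\}$, either by adding the block $\{j\}$ or by putting $j$ into a block $B\in Q$. All of these are allowed, as $A$ is monochromatic. Since $K(\{j\})=0$, the first choice contributes $\langle s_Qh_Q\rangle_Q$. Putting $j$ into $B$ reverses the sign and lowers $K(B)$ by one, so it contributes $-\langle x_Bh_Q\rangle_Q$. As $s_Q=\sum_{B\in Q}x_B$, these contributions cancel.
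\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show by induction on $|k|$ that every cone $\tau$ of codimension $|k|$ has weight $\prod_uT_k(F(u))$ in $\prod_i\psi_{i,w}^{k_i}$, where $u$ runs over the vertices of its tree. By \eqref{eq:TLM}, this gives (i) and the formula in (ii).

If $k=0$, every vertex has exactly three flags, of three different colours, and every factor is $1$. Otherwise choose $N$ with $k_N\ge1$, and define $k'$ as in Proposition~\ref{prop:identity}. By Theorem~\ref{thm:distance},
\[
\prod_i\psi_{i,w}^{k_i}=g_N\cdot\prod_i\psi_{i,w}^{k'_i}.
\]
Let $v$ be the vertex carrying $N$, and choose $a,b\in F(v)$ as in Proposition~\ref{prop:rule}. By that proposition and the induction hypothesis, the weight of $\tau$ is
\[
\prod_{u\ne v}T_k(F(u))\cdot\sum_{A|C}T_{k'}(A^\bullet)\,T_{k'}(C^\bullet).
\]
The sum equals $T_k(F(v))$ by Proposition~\ref{prop:identity}, which completes the induction.

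Finally, $T_0(F)$ is $1$ if $|F|=3$ and $0$ otherwise. Proposition~\ref{prop:identity} and induction on $\sum_{i\in F}k_i$ therefore show that $T_k(F)\ge0$ for all $F$ and $k$.
\end{proof}

\appendix
\section{Hurwitz's identity}

The identity below is due to Hurwitz \cite{Hur02}; see \cite{Pit02} for its interpretation in terms of forests. We include a proof to keep the argument self-contained.

\begin{lemma}\label{lem:hurwitz}
Let $P$ be a finite set with three distinct elements $p,q,r$. Take variables $x_j$ for $j\in P$, and write $s_Q=\sum_{j\in Q}x_j$ for $Q\subseteq P$. Then
\[
s_P^{|P|-3}=\sum_{\substack{P=Q\sqcup R\\ p\in Q,\ q,r\in R}}x_p\,s_Q^{|Q|-2}\,s_R^{|R|-2},
\]
where $x_ps_Q^{|Q|-2}=1$ for $Q=\{p\}$.
\end{lemma}

\begin{proof}
We use induction on $|P|$. The difference $\Delta_P$ of the two sides is a homogeneous polynomial of degree $|P|-3$. At $x_p=0$, only the term $Q=\{p\}$ survives on the right, so $\Delta_P$ vanishes there.

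Now set $x_j=0$ for some $j\notin\{p,q,r\}$. Each decomposition $Q\sqcup R$ of $P\smallsetminus\{j\}$ gives two decompositions of $P$, whose terms are $s_Q$ and $s_R$ times its own term. Hence $\Delta_P$ specialises to $s_{P\smallsetminus\{j\}}\,\Delta_{P\smallsetminus\{j\}}$, which is zero by induction.

Thus $\Delta_P$ is divisible by $|P|-2$ distinct variables. Its degree is $|P|-3$, so it is zero.
\end{proof}

\end{document}
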